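\documentclass[letterpaper,12pt]{article}

\usepackage[intlimits]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newcommand{\pr}{\partial}
\newcommand{\dom}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{Nonlinearity can obstruct uniqueness in the Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in dimension 3 and higher, the full Dirichlet-to-Neumann map of a smooth, uniformly elliptic equation $\nabla\cdot(a(x,u,\nabla u)\nabla u)=0$ need not determine the coefficient, even up to a boundary fixing diffeomorphism. In the first example both coefficients are scalar, and one of them is real analytic and independent of $\nabla u$. The second example is variational and independent of $u$. Every nearby coefficient is again a counterexample, so uniqueness is not even generic. In both cases the gradient of every solution, whatever its boundary data, is confined on a prescribed ball to a neighborhood of an arbitrarily thin cone.
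\end{abstract}

\section{Introduction}\label{introduction}

Let $\dom\subset\R^n$, $n\geq3$, be a bounded, connected, open set with smooth boundary. We study the problem
\begin{equation}\label{eq-general}
\left\{\begin{array}{l}\nabla\cdot (a(x,u, \nabla u)\nabla u)=0,\\[5pt] u|_{\pr\dom}=f,\end{array}\right.
\end{equation}
where $a(x,s,\xi)$ is a smooth real matrix function on $\overline\dom\times\R\times\R^n$. Only the flux $J(x,s,\xi)=a(x,s,\xi)\xi$ enters the equation, and we identify coefficients that have the same flux. Every smooth $J$ with $J(x,s,0)=0$ is of this form. Write $\jb{\xi}=(1+|\xi|^2)^{1/2}$. We call $a$, or $J$, \emph{admissible} if
\begin{equation}\label{eq-admissible}
\zeta\cdot(\pr_\xi J)\zeta\geq\lambda|\zeta|^2,\qquad |\pr_\xi J|\leq\lambda^{-1},\qquad \jb{\xi}|\pr_sJ|+|\pr_xJ|\leq C(|s|)\jb{\xi}^2,
\end{equation}
with $\lambda>0$ and $C(\cdot)$ nondecreasing. These are uniform ellipticity and the natural growth conditions, under which the forward problem is classical.

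\begin{thm}[e.g. \mbox{\cite[Chapter 4]{LaUr}}, \mbox{\cite[Chapters 10 and 15]{GiTru}}]\label{thm-existence}
If $a$ is admissible and $f\in C^\infty(\pr\dom)$, then \eqref{eq-general} has exactly one solution $u\in C^\infty(\overline\dom)$.
\end{thm}

\noindent The Dirichlet-to-Neumann map
\begin{equation}
\Lambda_a(f)=\nu\cdot J(x,u,\nabla u)|_{\pr\dom}
\end{equation}
is thus defined for data of any size. Calder\'on's question \cite{Ca}, in this setting, is whether $\Lambda_a$ determines $a$. As Tartar noticed in the linear case (see \cite{KoVo}), if $\Phi$ is a diffeomorphism of $\overline\dom$ that fixes $\pr\dom$ pointwise, then
\begin{equation}\label{eq-tartar}
(\Phi_*a)(\Phi(x),s,\xi)=\frac{D\Phi(x)\,a(x,s,D\Phi(x)^T\xi)\,D\Phi(x)^T}{|\det D\Phi(x)|}
\end{equation}
satisfies $\Lambda_{\Phi_*a}=\Lambda_a$. We call $a$ and $\Phi_*a$ \emph{equivalent}. Whether this is the only source of non-uniqueness for \eqref{eq-general} is the open question from which C\^arstea starts in \cite{Car}.

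The results for smooth coefficients point to a positive answer. For linear scalar coefficients uniqueness is proved in \cite{SyUh}, and in \cite{Na} in the plane. The linear anisotropic problem is treated in \cite{LeeUh} under analyticity, and a solution in the smooth case is given in the preprint \cite{OA1}. Scalar coefficients $\gamma(x,u)$ are recovered in \cite{Sun}, and matrices $a(x,u)$ are studied in \cite{SunUh}. For dependence on the gradient see \cite{HeSun}, \cite{MuUh}, \cite{KiKrUh}, and especially \cite{CarFeKiKrUh}, where uniqueness is proved for scalar coefficients $\gamma(x,u,\nabla u)$ that are analytic in the gradient. Smooth weights in the $p$-Laplace equation are recovered in \cite{QiXuZhZh}. In \cite{Car} a prescribed $p$-Laplacian is added to a linear anisotropic equation, and the matrix is then determined with no ambiguity at all.

The known counterexamples in dimension $n\geq3$ either give up smoothness or ellipticity, or change the equation. They use degenerate conductivities \cite{GrLaUh}, H\"older conductivities and partial data \cite{DaKaNi}, bounded measurable conductivities \cite{OA2}, or a prescribed zeroth order term \cite{DaEnHeKaNi}.

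We show that the answer for \eqref{eq-general} is negative, already for scalar coefficients. In the next two theorems, $B$ is any open ball with $\overline B\subset\dom$, and $\kappa$ is any number in $(0,1)$.

\begin{thm}\label{thm-main}
There are a real analytic scalar function $\gamma$ on $\R^n\times\R$, bounded above and below by positive constants, and a constant $C>0$, such that every solution $u\in C^\infty(\overline\dom)$ of $\nabla\cdot(\gamma(x,u)\nabla u)=0$ satisfies
\begin{equation}\label{eq-cone}
\pr_1u\geq\kappa|\nabla u|-C(1+|u|)\quad\text{in }B.
\end{equation}
Let $b\not\equiv0$ be any smooth scalar function with compact support in
\begin{equation}
\{(x,s,\xi):\ x\in B,\ \xi_1<\kappa|\xi|-C(1+|s|)\}.
\end{equation}
Then, for all small $\tau\neq0$, the scalar coefficients $\gamma$ and $\gamma+\tau b$ are admissible and not equivalent, and
\begin{equation}
\Lambda_{\gamma+\tau b}(f)=\Lambda_\gamma(f),\quad\forall f\in C^\infty(\pr\dom).
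\end{equation}
\end{thm}

In particular, analyticity in the gradient cannot be dropped from the uniqueness theorem of \cite{CarFeKiKrUh}, even for just one of the two coefficients. The obstruction is a nonlinear one. For a linear equation with smooth coefficients, Runge approximation gives solutions with any prescribed value and gradient at an interior point, so \eqref{eq-cone} is impossible.

The second theorem shows that dependence on $u$ is not needed, and that the failure of uniqueness can be stable.

\begin{thm}\label{thm-stable}
Let $0<\delta\leq1$. There is $F\in C^\infty(\overline\dom\times\R^n)$, uniformly convex in $\xi$, with $\nabla_\xi F(x,0)=0$ and
\begin{equation}\label{eq-symbol}
|\pr_x^\alpha\pr_\xi^{\alpha'} F|\leq C_{\alpha\alpha'}\jb{\xi}^{2-|\alpha'|+\delta|\alpha|},\quad\forall\alpha,\alpha',
\end{equation}
and there is $\epsilon_0>0$, with the following property. Let $J(x,\xi)$ be either
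\begin{itemize}
\item[(i)] an admissible flux with $|\pr_\xi(J-\nabla_\xi F)|+\jb{\xi}^{-1}|\pr_x(J-\nabla_\xi F)|\leq\epsilon_0$, or
\item[(ii)] the flux $\nabla_\xi F+|\xi|^{p-2}\xi$, with $1<p<2$.
\end{itemize}
Then there is $C>0$ such that every weak solution $u\in H^1(\dom)$ of $\nabla\cdot J(x,\nabla u)=0$ satisfies
\begin{equation}\label{eq-cone2}
\pr_1u\geq\kappa|\nabla u|-C\quad\text{in }B.
\end{equation}
If $b\not\equiv0$ is smooth with compact support in $\{(x,\xi):x\in B,\ \xi_1<\kappa|\xi|-C\}$ and $\tau\neq0$ is small, then the distinct fluxes $J$ and $J+\tau\nabla_\xi b$ have the same Dirichlet-to-Neumann map. In case (i) they are not equivalent.
\end{thm}

Part (i) gives an open set of coefficients none of which is determined by its boundary data. Part (ii), where the Dirichlet-to-Neumann map is understood weakly, shows that for $p<2$ the prescribed nonlinearity of \cite{Car} no longer guarantees uniqueness once the unknown term is itself quasilinear.

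The examples have some limitations. The derivatives of $\gamma$ are bounded only locally in $s$, and we do not obtain $\delta=0$ in \eqref{eq-symbol}. The equations are not invariant under $u\mapsto-u$. The construction does not work in the plane.

The idea behind Theorem \ref{thm-main} is that a smooth $\gamma(x,s)$ can have rough limits $\sigma_\pm(x)$ as $s\to\pm\infty$, for which unique continuation fails. We arrange that
\begin{equation}
\nabla\cdot(\sigma_+\nabla w_+)=\nabla\cdot(\sigma_-\nabla w_-)=\rho,\qquad w_+\geq w_-,
\end{equation}
where $w_\pm$ have compact support in $\dom$ and $\rho$ acts on harmonic functions as $\pr_1$ at the center of $B$. We then test the nonlinear equation with a function that moves from $w_-$ to $w_+$ as $u$ increases. No boundary data appear, and the outcome is
\begin{equation}
\int_\dom\rho u\dd x\geq c\int_\dom(w_+-w_-)\frac{|\nabla u|^2}{1+u^2}\dd x-C.
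\end{equation}
A single linear functional of $u$ is therefore bounded below, and together with one value of $u$ it controls the whole solution near $B$. This leads to \eqref{eq-cone}.

Several ingredients are borrowed. The frequency doubling used to build $w_\pm$ goes back to Pli\'s \cite{Pl} and Miller \cite{Mi}; see also \cite{Ma}, \cite{Fi}. We pass to scalar coefficients with the theorem of Marino and Spagnolo \cite{MaSp}. An exact scalarization of two solutions in dimension three is proved, by a different method, in \cite{OA2}. The magnification of a small ball by a nearly invisible isotropic layer comes from approximate cloaking \cite{KoShVoWe}, \cite{GrKuLaUh}. Sign-definite quadratic terms are a familiar obstruction in control theory, see e.g. \cite{BeMa}.

Section \ref{reduction} explains why \eqref{eq-cone} and \eqref{eq-cone2} imply non-uniqueness. Sections \ref{linear} and \ref{scalar} contain the linear constructions. Theorem \ref{thm-main} is proved in section \ref{proof-main}, and Theorem \ref{thm-stable} in section \ref{proof-stable}.

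\section{Gradients that no solution attains}\label{reduction}

\begin{lem}\label{lem-reduction}
Let $a$, $\tilde a$ be admissible, with fluxes $J\not\equiv\tilde J$. Suppose that $J=\tilde J$ at $(x,u(x),\nabla u(x))$ for every $x\in\overline\dom$ and every solution $u$ of \eqref{eq-general}. Then $\Lambda_a=\Lambda_{\tilde a}$, and $a$, $\tilde a$ are not equivalent.
\end{lem}

\begin{proof}
Every solution for $a$ is a solution for $\tilde a$, with the same flux. By Theorem \ref{thm-existence}, the two problems have the same solutions and $\Lambda_a=\Lambda_{\tilde a}$.

Suppose $\tilde a=\Phi_*a$. If $u$ is a solution, then so is $u\circ\Phi^{-1}$, with the same boundary values. Hence $u\circ\Phi=u$. Take data $\epsilon f$ and differentiate at $\epsilon=0$, which the implicit function theorem allows. This gives $v\circ\Phi=v$ for all smooth solutions of $\nabla\cdot(\pr_\xi J(x,0,0)\nabla v)=0$. If $y=\Phi(x)\neq x$, let $g\in L^1(\dom)$ solve the adjoint equation with right hand side $\delta_x-\delta_y$ and zero boundary values. By Green's formula $g$ has zero Cauchy data. Unique continuation gives $g=0$ in $\dom\setminus\{x,y\}$, which is absurd. So $\Phi$ is the identity and $J\equiv\tilde J$, a contradiction.
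\end{proof}

The perturbations in Theorem \ref{thm-main} and Theorem \ref{thm-stable}(i) preserve \eqref{eq-admissible} when $\tau$ is small, so Lemma \ref{lem-reduction} applies to them. In case (ii) the perturbed energy is still uniformly convex. Weak solutions are therefore unique, and the first paragraph of the proof applies. Thus it only remains to construct $\gamma$ and $F$, and to prove \eqref{eq-cone} and \eqref{eq-cone2}.

Both inequalities will be deduced from the following observation. Let $\xi\in\R^n$, $l\in\R$, $M,T\geq0$, $C_0\geq1$, and $0<4C_0\epsilon\leq1-\kappa$. Then
\begin{equation}\label{eq-elementary}
M\leq C_0l+T,\quad |\xi-le_1|\leq2\epsilon M+T\quad\Longrightarrow\quad\xi_1\geq\kappa|\xi|-5T.
\end{equation}
Indeed, $l\geq-T$, so $l\geq|l|-2T$, and
\[
\xi_1-\kappa|\xi|\geq l-\kappa|l|-4\epsilon M-2T\geq(1-\kappa-4C_0\epsilon)|l|-5T.
\]

After a translation and a dilation, $B$ is the unit ball. For the rest of the paper we fix concentric open balls
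\begin{equation}
B=D_0\Subset D_1\Subset\cdots\Subset D_{12}\Subset\dom
\end{equation}
of radii less than $2$.

\section{A compactly supported solution of a linear equation}\label{linear}

For vectors $E\neq0$ and $V$, define the symmetric matrix
\begin{equation}\label{eq-S}
\mathcal S(E,V)=\frac{V\otimes E+E\otimes V}{|E|^2}-\frac{(E\cdot V)\,E\otimes E}{|E|^4}.
\end{equation}
It satisfies $\mathcal S(E,V)E=V$ and $|\mathcal S(E,V)|\leq3|V|/|E|$. It lets us absorb a small error in a flux into the conductivity, wherever the gradient does not vanish.

\begin{lem}\label{lem-linear}
For every sufficiently large $\beta>2$ there are a smooth open set $O$ with $D_{11}\Subset O\Subset D_{12}$, functions $w,\psi\in C^\infty(O)$ and $\rho\in C_c^\infty(D_5\setminus\overline D_4)$, and bounded, uniformly positive, symmetric matrices $A,A_+,A_-\in C^\infty(O)$, with the following properties. Let $\ell(\varphi)=\int\rho\varphi\dd x$, and let $d\in C^\infty(\overline O)$ satisfy $c\dist(\cdot,\pr O)\leq d\leq\dist(\cdot,\pr O)$.
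\begin{itemize}
\item[(a)] In $D_{11}$, $A=A_\pm=I$ and $\psi$ is constant. In $D_4$, $w=0$. If $v$ is harmonic in $D_5$, then $\ell(v)=\pr_1v(0)$.
\item[(b)] $A_\pm\nabla(w\pm\psi)=A\nabla w$, and
\begin{equation}\label{eq-w}
\int_OA\nabla w\cdot\nabla\varphi\dd x=-\ell(\varphi),\quad\forall\varphi\in H^1(\dom).
\end{equation}
\item[(c)] $\psi\geq cd^\beta$, $|\pr^\alpha w|+|\pr^\alpha\psi|\leq C_\alpha d^{\beta-|\alpha|}$, and $|\pr^\alpha A|\leq C_\alpha d^{-|\alpha|}$, for all $\alpha$.
\item[(d)] The sets $Z_\tau=\{x\in O\setminus D_5:|\nabla w|<\tau d^{\beta-1}\}$ satisfy
\begin{equation}
\lim_{\tau\to0^+}\ \sup_{x\in O}\ d(x)^{-n}\left|Z_\tau\cap B(x,d(x)/2)\right|=0.
\end{equation}
\end{itemize}
\end{lem}

By (c), the extensions of $w$ and $\psi$ by zero belong to $H_0^1(\dom)$.

\begin{proof}
We first work on $\mathcal M=\R^2\times\T^{n-2}$, $\T=\R/2\pi\mathbb Z$, which contains a copy of $\overline D_{11}$. Write $(x_1,x_2)=-r(\cos\vartheta,\sin\vartheta)$, $y=(x_3,\ldots,x_n)$, and $z=x_3$.

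\medskip\noindent\emph{Step 1: from a dipole to a single Fourier mode.}
Let $w^0$ be the solution of $\triangle w^0=-\pr_1\delta_0$ on $\mathcal M$ that tends to zero at infinity. Expanding in a Fourier series in $y$ gives
\begin{equation}
w^0=c_nr^{-1}\cos\vartheta+w',\qquad c_n=(2\pi)^{1-n},
\end{equation}
where $w'$ has zero mean in $y$ and decays exponentially as $r\to\infty$, with all its derivatives.

Take $\chi_0\in C_c^\infty(D_5)$ equal to $1$ near $\overline D_4$. Take a smooth nonincreasing $\chi$ on $\R$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. For a large $L$ put
\[
w=(1-\chi_0)w^0\ \ (r\leq L),\qquad w=c_nr^{-1}\cos\vartheta+\chi(r-L)w'\ \ (L\leq r\leq L+2).
\]
In $\{r\leq L\}$ set $A=I$ and $\rho=\triangle w=-\pr_1\delta_0-\triangle(\chi_0w^0)$. Then $\rho\in C_c^\infty(D_5\setminus\overline D_4)$, and $\ell(v)=\pr_1v(0)$ for harmonic $v$.

In $\{L\leq r\leq L+1\}$, the function $\triangle w$ has zero mean in $y$. The field $V=-\nabla_y\triangle_y^{-1}\triangle w$ is exponentially small in $L$ and satisfies $\nabla\cdot(\nabla w+V)=0$, while $|\nabla w|\geq cL^{-2}$. We fix $L$ so large that $A=I+\mathcal S(\nabla w,V)$ is positive there.

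Let $t=\log(r/(L+2))$. In the coordinates $(t,\vartheta,y)$, the conductivity $I$ becomes $\diag(1,1,r^2I_{n-2})$. For $r\geq L+1$ the function $w$ does not depend on $y$, so the last block can be changed freely. We change it so that, near $t=0$ and in these coordinates,
\begin{equation}
A=I,\qquad w=c'e^{-t}\cos\vartheta,\qquad c'>0.
\end{equation}

\medskip\noindent\emph{Step 2: doubling the frequency.}
For $0\leq t\leq6$ and a small $\epsilon>0$, let
\begin{equation}
W(t,\vartheta,z)=P(t)\cos\vartheta+Q(t)\cos2z,\qquad Q(t)=\epsilon(1-\chi(t-1))e^{-2t}.
\end{equation}
Here $P$ is smooth, $P=e^{-t}$ on $[0,2]$, $P=\epsilon^2\chi(t-4)e^{-t}$ on $[4,6]$, and $P,P''>0$ on $[2,4]$. Such an interpolation exists because $P'(2)<\frac12(P(4)-P(2))<P'(4)<0$.

The function $W$ is harmonic for $t\in[0,1]\cup[5,6]$. For $t\in[2,4]$ it solves the equation with conductivity $\diag(1,P''/P,I_{n-2})$. For the two remaining intervals we use an identity in two variables $(x,y)$. If $P\neq0$, $Q$, $q$ do not depend on $(x,y)$, and $R$ is the symmetric matrix with entries
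\begin{equation}
\begin{gathered}
R_{xx}=\frac{q}{k^2P}\Big(\cos kx\cos ly-\frac{2Q}{P}\sin^2ly\Big),\\[5pt]
R_{xy}=\frac{2q}{klP}\sin kx\sin ly,\qquad R_{yy}=0,
\end{gathered}
\end{equation}
then
\[
R\nabla(P\cos kx+Q\cos ly)=-q\left(k^{-1}\sin kx\cos kx\cos ly,\ 2l^{-1}\sin^2kx\sin ly\right),
\]
and the divergence of this field is $-q\cos ly$.

For $t\in[1,2]$ we have $\triangle W=(Q''-4Q)\cos2z$. We apply the identity with $(kx,ly)=(\vartheta,2z)$ and $q=Q''-4Q$. For $t\in[4,5]$ we have $\triangle W=(P''-P)\cos\vartheta$, and we exchange the roles of the two modes. In both cases $R=O(\epsilon)$ and $\nabla\cdot((I+R)\nabla W)=0$.

So, for small $\epsilon$, $W$ solves an equation with a smooth positive conductivity, which equals $I$ for $t\in[0,1]\cup[5,6]$. With $\theta=\epsilon e^{-12}$,
\[
W=e^{-t}\cos\vartheta\quad(0\leq t\leq1),\qquad W=\theta e^{-2(t-6)}\cos2z\quad(5\leq t\leq6).
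\]
Since $\beta$ is large, we may take $\theta=2^{-\beta}$.

\medskip\noindent\emph{Step 3: iteration.}
Let $t_j=12(1-2^{-j})$, $j\geq0$. For $t_j\leq t\leq t_{j+1}$ put
\begin{equation}
w=c'\theta^jW\left(2^j(t-t_j),2^j\vartheta,2^jz\right),
\end{equation}
with $\vartheta$ and $z$ interchanged when $j$ is odd. Let $A$ be the correspondingly rescaled conductivity. The pieces fit together smoothly, and they define $w$ and $A$ on $O=\{r<(L+2)e^{12}\}$.

Let $\Psi>0$ be smooth on $[0,6]$, equal to $1$ near $0$ and to $\theta$ near $[1,6]$. Put $\psi=\eta c'$ for $r\leq L+2$, and $\psi=\eta c'\theta^j\Psi(2^j(t-t_j))$ for $t_j\leq t\leq t_{j+1}$. Since $|\nabla W|\geq e^{-1}$ for $t\in[0,1]$, a small $\eta>0$ gives $|\nabla\psi|\leq|\nabla w|/10$. Moreover $A=I$ wherever $\nabla\psi\neq0$. At those points set
\begin{equation}
A_\pm=I+\mathcal S(\nabla(w\pm\psi),\mp\nabla\psi),
\end{equation}
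and elsewhere set $A_\pm=A$.

Now (a) and the first part of (b) hold by construction. On the $j$-th layer $d$ is comparable to $2^{-j}$, which gives (c). The field $A\nabla w$ has divergence $\rho$ and tends to zero at $\pr O$, which gives \eqref{eq-w}.

For (d), note that the critical set of $W$ has measure zero, because $P$ and $Q$ never vanish together. The same holds for $w$ in $\{r\leq L+2\}\setminus D_5$, since there it is either harmonic and nonconstant or has no critical points. A ball $B(x,d(x)/2)$ meets a bounded number of rescaled period cells of $W$, each of size comparable to $d(x)$. It meets $\{r\leq L+2\}$ only if $d(x)\geq c$. This proves (d).

\medskip\noindent\emph{Step 4: embedding.}
Since $\R\times\T$ is diffeomorphic to a punctured plane, $\mathcal M$ embeds in $\R^n$, hence in $D_{12}$. We may take the embedding to preserve orientation. Any two orientation preserving embeddings of a closed $n$-ball in a connected oriented $n$-manifold differ by a diffeomorphism of that manifold \cite[Chapter 8, Theorem 3.1]{Hi}. So we may also take the embedding to be the identity on $\overline D_{11}$. We transport the functions by composition and the matrices by \eqref{eq-tartar}. As $\overline O$ is compact, (a)--(d) are preserved.
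\end{proof}

\section{Scalar conductivities}\label{scalar}

A sequence of symmetric matrix fields with common ellipticity bounds is said to $G$-converge if the inverses of the corresponding Dirichlet problems converge weakly. We use the following standard facts \cite{JiKoOl}. $G$-convergence is local, metrizable, and implied by convergence almost everywhere. Weak $H^1_{loc}$ limits of solutions solve the limit equation, and by the De Giorgi--Nash theorem such solutions also converge locally uniformly. We also use the theorem of Marino and Spagnolo \cite{MaSp}: every measurable symmetric $A$ with $\lambda\leq A\leq\lambda^{-1}$ is a $G$-limit of scalar conductivities whose positive upper and lower bounds depend only on $n$ and $\lambda$.

The first lemma makes a conductivity scalar while keeping the Cauchy data of one solution exactly.

\begin{lem}\label{lem-scalar}
Let $U\subset\R^n$ be bounded and open. Let $A\in C^\infty(U)$ be symmetric with $\lambda\leq A\leq\lambda^{-1}$, let $v\in C^\infty(U)\cap H^1(U)$ solve $\nabla\cdot(A\nabla v)=0$, and let $\tau>0$ be a continuous function on $U$. There are a measurable scalar $\sigma$, bounded above and below by positive constants, and $\tilde v\in v+H_0^1(U)$, such that $|\tilde v-v|\leq\tau$ and
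\begin{equation}\label{eq-same-flux}
\int_U\sigma\nabla\tilde v\cdot\nabla\varphi\dd x=\int_UA\nabla v\cdot\nabla\varphi\dd x,\quad\forall\varphi\in H^1(U).
\end{equation}
\end{lem}

\begin{proof}
Consider first a ball $D\Subset U$ with $\nabla v\neq0$ on $\overline D$. Choose $A_j$ that $G$-converge to $A$, are scalar in $\frac12D$, and equal $A$ elsewhere. Let $v_j$ solve the $A_j$-equation in $D$ with $v_j=v$ on $\pr D$. Then $v_j\to v$ locally uniformly in $D$, and locally in $C^\infty$ in $D\setminus\frac12\overline D$.

Take $\chi\in C_c^\infty(\frac34D)$ equal to $1$ on $\frac23D$, and put $v'=v+\chi(v_j-v)$. The function $\nabla\cdot(A_j\nabla v')$ is supported in $\frac34\overline D\setminus\frac23D$ and tends to zero in $C^\infty$. Its integral vanishes, since $v'=v$ near $\pr D$. By Bogovskii's formula it equals $-\nabla\cdot V_j$, where $V_j\in C_c^\infty(\frac78D\setminus\frac58\overline D)$ tends to zero uniformly. For large $j$ set $A'=A_j+\mathcal S(\nabla v',V_j)$, the last term being zero off the support of $V_j$.

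Then $\nabla\cdot(A'\nabla v')=0$, and $(A',v')=(A,v)$ outside a compact subset of $D$. In $\frac12D$ the matrix $A'$ is scalar. Outside $\frac12\overline D$ both $A'$ and $v'$ are smooth, and $A'-A$ is as small as we wish. Finally, $v'-v$ is uniformly as small as we wish.

We now iterate. Start with $(A^0,v^0)=(A,v)$ and the open set $E_0=\{\nabla v\neq0\}$. Given $(A^m,v^m,E_m)$, choose finitely many disjoint closed balls in $E_m$ that cover at least half of its measure. Apply the above operation in each of them to obtain $(A^{m+1},v^{m+1})$. We require that $|v^{m+1}-v^m|\leq2^{-m-1}\tau$, and that $|A^{m+1}-A^m|\leq2^{-m-2}\lambda$ outside the half-balls. To obtain $E_{m+1}$, remove from $E_m$ the closed half-balls and then the critical points of $v^{m+1}$.

On $E_m$ we always have $\lambda/2\leq A^m\leq2/\lambda$, so all the scalars introduced have common bounds. Also $|E_{m+1}|\leq(1-2^{-n-1})|E_m|$. Outside $E_m$ nothing changes after step $m$, and there $A^m\nabla v^m=\sigma\nabla v^m$ almost everywhere. Here $\sigma$ is the chosen scalar on each half-ball, and $\sigma=1$ elsewhere.

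Each $A^m\nabla v^m-A\nabla v$ is divergence free and compactly supported in $U$. The functions $v^m\in v+H_0^1(U)$ solve uniformly elliptic equations, so they are bounded in $H^1(U)$. Hence $v^m$, $\nabla v^m$ and $A^m\nabla v^m$ converge almost everywhere and weakly in $L^2(U)$. The limit $\tilde v$ has the required properties.
\end{proof}

The second lemma gives a smooth conductivity near $B$ that turns the functional $\ell$ of Lemma \ref{lem-linear} into an almost uniform field.

\begin{lem}\label{lem-core}
For every $\epsilon>0$ there are $r>0$ and a positive scalar $\sigma_0\in C^\infty(\R^n)$, constant in $D_1$ and equal to $1$ outside $D_4$, such that every bounded solution of $\nabla\cdot(\sigma_0\nabla v)=0$ in $D_6$ satisfies
\begin{equation}\label{eq-core}
\sup_{B}\left|r^{-1}\nabla v-\ell(v)e_1\right|\leq\epsilon\sup_{D_6}|v|.
\end{equation}
\end{lem}

\begin{proof}
For a large $L$, let $K=I+L\,\mathbf 1_{D_3\setminus D_2}(I-e_1\otimes e_1)$. Let $\dot H^1$ be the completion of $C_c^\infty(\R^n)$ in the Dirichlet norm. Let $U_j$ solve $\nabla\cdot(K\nabla U_j)=0$ in $\R^n$, with $U_j-x_j\in\dot H^1$. Since $Ke_1=e_1$, we have $U_1=x_1$.

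Let $j\geq2$, and take a smooth $\phi$ equal to $0$ on $D_3$ and to $1$ outside $D_4$. Then $g=U_j-\phi x_j\in\dot H^1$ solves $\nabla\cdot(K\nabla g)=-\triangle(\phi x_j)$, so $\int K\nabla g\cdot\nabla g\dd x$ is bounded independently of $L$. Thus $U_j$ is bounded in $H^1(D_3)$, and $\pr_2U_j,\ldots,\pr_nU_j\to0$ in $L^2(D_3\setminus D_2)$ as $L\to\infty$. Choose an index $k\notin\{1,j\}$. As $U_j$ is odd in $x_j$, it has zero mean on the orbits of the rotations of the $(x_j,x_k)$-plane. Hence $U_j\to0$ in $L^2(D_3\setminus D_2)$. Any weak limit is harmonic in $D_2$ with zero trace, so it vanishes. We can therefore fix $L$ so that
\begin{equation}\label{eq-Uj}
n\sum_{j\geq2}\sup_B|\nabla U_j|\leq\epsilon/4.
\end{equation}

Next let $K_r(x)=K(x/r)$, and let $v$ solve the $K_r$-equation in $D_6$, with $|v|\leq1$. Let $v^0$ be harmonic in $D_5$ and equal to $v$ on $\pr D_5$. Put $q=\nabla v^0(0)$, so that $|q_j|\leq n$ and $\ell(v^0)=q_1$. The function $g_r(x)=r^{-1}(v-v^0)(rx)$ belongs to $H_0^1(r^{-1}D_5)$ and solves
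\[
\nabla\cdot(K\nabla g_r)=-\nabla\cdot\big((K-I)(q+O(r))\big).
\]
The spaces $H_0^1(r^{-1}D_5)$ exhaust $\dot H^1$. Hence $g_r-\sum_jq_j(U_j-x_j)\to0$ in $\dot H^1$ as $r\to0$, uniformly in $v$. This difference is harmonic in $D_2$, so its gradient tends to zero uniformly on $B$. Also $\|v-v^0\|_{H^1(D_5)}=O(r^{n/2})$, so $\ell(v)-q_1\to0$. By \eqref{eq-Uj}, we can fix $r$ so that, for all such $v$,
\begin{equation}
|(\nabla v)(rx)-\ell(v)e_1|\leq\epsilon/2,\quad\forall x\in B.
\end{equation}

Let $\Phi$ be a radial diffeomorphism with $\Phi(x)=x/r$ on $rD_2$ and $\Phi(x)=x$ outside $D_3$. The conductivity $\Phi_*K_r$ equals $r^{n-2}I$ in $D_2$ and $I$ outside $D_3$. Its solutions satisfy \eqref{eq-core} with $\epsilon/2$ in place of $\epsilon$.

Applying the Marino--Spagnolo theorem in $D_3\setminus\overline D_2$ and then mollifying, we get smooth scalar $\sigma^j$ that $G$-converge to $\Phi_*K_r$, equal $r^{n-2}$ in $D_1$, and equal $1$ outside $D_4$. Any sequence of $\sigma^j$-solutions bounded by $1$ has a subsequence that converges to a $\Phi_*K_r$-solution, locally uniformly in $D_6$ and in $C^1(\overline B)$. So $\sigma_0=\sigma^j$ satisfies \eqref{eq-core} for large $j$.
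\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{proof-main}

Fix $\beta$ and the objects of Lemma \ref{lem-linear}. Let $\sigma_0$ and $r$ be given by Lemma \ref{lem-core}, for an $\epsilon$ that will be chosen at the end. No constant below depends on the solution $u$. Those denoted by $c_0$ or $C_0$ are also independent of $\epsilon$ and $\sigma_0$.

\subsubsection*{The coefficient}

Apply Lemma \ref{lem-scalar} in $O\setminus\overline D_{10}$ to the two pairs $(A_\pm,w\pm\psi)$, with $\tau=\psi/2$. Extend the resulting conductivities by $1$. Extend the resulting functions by $w\pm\psi$ in $D_{10}$ and by zero outside $O$. This gives scalar conductivities $\sigma_\pm$ on $\R^n$ and functions $w_\pm\in H_0^1(\dom)$ such that
\begin{equation}\label{eq-wpm}
\int_\dom\sigma_\pm\nabla w_\pm\cdot\nabla\varphi\dd x=-\ell(\varphi)\quad\forall\varphi\in H^1(\dom),\qquad w_+-w_-\geq\psi.
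\end{equation}
We have $|w_\pm|\leq Cd^\beta$. For $x$ near $\pr O$, Caccioppoli's inequality therefore bounds the mean of $|\nabla w_\pm|^2$ over $B(x,d(x)/4)$ by $Cd(x)^{2\beta-2}$. It follows that
\begin{equation}
\mu:=\psi^{-1}\left(|\nabla w_+|^2+|\nabla w_-|^2\right)\in L^1(O).
\end{equation}

By mollification and dominated convergence, there are smooth $\sigma_\pm^k$, $k\geq0$, with the same bounds as $\sigma_\pm$ and equal to $1$ in $D_9$, such that $\int_O|\sigma_\pm^k-\sigma_\pm|^2\mu\dd x\leq2^{-k}$. Let $\{\chi_k\}_{k\in\mathbb Z}$ be a smooth partition of unity on $\R$, with $\chi_k$ supported in $(k-1,k+1)$. Put
\begin{equation}
\gamma_0(x,s)=\sigma_0(x)\Big(\sum_{k\geq0}\chi_k(s)\sigma_+^k(x)+\sum_{k\geq1}\chi_{-k}(s)\sigma_-^k(x)\Big).
\end{equation}
This function is smooth and bounded, and $0<\inf\gamma_0\leq1$. By Whitney's approximation theorem \cite{Wh}, there is a real analytic $\gamma$ on $\R^{n+1}$ with
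\begin{equation}\label{eq-Whitney}
|\pr^\alpha(\gamma-\gamma_0)(x,s)|\leq\tfrac12(\inf\gamma_0)\jb{s}^{-2},\quad|\alpha|\leq2.
\end{equation}
This is the coefficient in the theorem. Define
\[
m(x)=\max_\pm\ \sup_{\pm s\geq0}\ \jb{s}|\gamma(x,s)-\sigma_\pm(x)|.
\]
Outside $D_4$ we have $m^2\leq C+C\sum_{k,\pm}k^2|\sigma_\pm^k-\sigma_\pm|^2$. Hence
\begin{equation}\label{eq-m}
\int_{O\setminus D_4}(1+m)^2\mu\dd x<\infty.
\end{equation}

\subsubsection*{An inequality that holds for all solutions}

Let $u\in C^\infty(\overline\dom)$ solve $\nabla\cdot(\gamma(x,u)\nabla u)=0$, and set
\begin{equation}
\mathcal I=\int_{O\setminus D_4}\psi\frac{|\nabla u|^2}{1+u^2}\dd x.
\end{equation}
Let $h(s)=\frac12+\frac1\pi\arctan s$. Testing the equation with $h(u)w_++(1-h(u))w_-\in H_0^1(\dom)$ gives
\begin{multline}\label{eq-test}
0=\int_O\gamma(x,u)(w_+-w_-)h'(u)|\nabla u|^2\dd x\\[5pt]
+\int_{O\setminus D_4}\gamma(x,u)\nabla u\cdot\big[h(u)\nabla w_++(1-h(u))\nabla w_-\big]\dd x.
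\end{multline}
Here we used that $\nabla w_\pm=0$ in $D_4$. The first integral is at least $c_0\mathcal I$.

To estimate the second, apply \eqref{eq-wpm} with the plus sign to $\max(u,0)$, and with the minus sign to $\min(u,0)$. Adding the two identities,
\begin{equation}\label{eq-split}
\int_{\{u>0\}}\sigma_+\nabla u\cdot\nabla w_+\dd x+\int_{\{u<0\}}\sigma_-\nabla u\cdot\nabla w_-\dd x=-\ell(u).
\end{equation}
Since $|h(s)-\mathbf 1_{\{s>0\}}|\leq C\jb{s}^{-1}$, the second integral in \eqref{eq-test} differs from the left hand side of \eqref{eq-split} by at most
\[
C\int_{O\setminus D_4}(1+m)(\mu\psi)^{1/2}\frac{|\nabla u|}{\jb{u}}\dd x\leq C\mathcal I^{1/2},
\]
by \eqref{eq-m}. Thus $c_0\mathcal I\leq\ell(u)+C\mathcal I^{1/2}$, and so
\begin{equation}\label{eq-key}
\mathcal I\leq C_0\ell(u)+C.
\end{equation}

\subsubsection*{The size of the solution}

Let $M=1+\sup_{D_8}|u|$. We claim that
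\begin{equation}\label{eq-M}
M\leq C_0\ell(u)+C(1+|u(x)|),\quad\forall x\in B.
\end{equation}
Consider the linear operator $\mathcal L=\nabla\cdot(\gamma(x,u(x))\nabla\,\cdot\,)$ in the shell $\Sigma=D_9\setminus\overline D_7$. Its coefficient lies between $\frac12$ and $\frac32$ there. Let $H$ be smooth and convex, with $H(s)=\max(s,0)$ for $|s|\geq1$. Then $0\leq H(s)-\max(s,0)\leq1$. Solve
\[
-\mathcal Lg=H''(u)\gamma(x,u)|\nabla u|^2\ \text{ in }\Sigma,\qquad g|_{\pr\Sigma}=0.
\]
The right hand side is nonnegative and its integral is at most $C_0\mathcal I$. So $g\geq0$. Pairing with the solution of $-\mathcal Lg_1=1$, $g_1|_{\pr\Sigma}=0$, which is bounded by $C_0$, we also get $\int_\Sigma g\dd x\leq C_0\mathcal I$.

The functions $v_1=H(u)+g$ and $v_2=H(u)-u+g$ are nonnegative solutions of $\mathcal Lv=0$, and $u=v_1-v_2$. Fix a smaller open shell $\Sigma'\Subset\Sigma$ containing $\pr D_8$. At some point of $\Sigma'$ we have $g\leq C_0\mathcal I$, and there $\min(v_1,v_2)\leq1+C_0\mathcal I$. By Harnack's inequality, one of $v_1$, $v_2$ is at most $C_0(1+\mathcal I)$ throughout $\Sigma'$. The other one is then at most $C_0(1+\mathcal I)+|u(x')|$ at each $x'\in\Sigma'$. Using Harnack's inequality again,
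\[
\sup_{\pr D_8}|u|\leq C_0(1+\mathcal I+|u(x')|),\quad\forall x'\in\pr D_8.
\]
By the maximum principle and the connectedness of $\pr D_8$, every value that $u$ takes in $D_8$ is also taken on $\pr D_8$. Together with \eqref{eq-key}, this proves \eqref{eq-M}.

\subsubsection*{The direction of the gradient}

For $x\in D_9$ let $k(x,s)=\gamma(x,s)/\sigma_0(x)$. By \eqref{eq-Whitney}, $\frac12\leq k\leq\frac32$ and $|\pr_x^\alpha(k-1)|\leq C\jb{s}^{-2}$ for $|\alpha|\leq2$. Set
\begin{equation}
v(x)=\int_0^{u(x)}k(x,s)\dd s,\qquad G(x)=\int_0^{u(x)}\nabla_xk(x,s)\dd s.
\end{equation}
Then $|v-u|+|G|\leq C$, $|\nabla G|\leq C(1+|\nabla u|)$, and $k(x,u)\nabla u=\nabla v-G$. Therefore
\begin{equation}
\nabla\cdot(\sigma_0\nabla v)=\nabla\cdot(\sigma_0G).
\end{equation}
The interior $L^{2n}$ estimate gives $\|\nabla v\|_{L^{2n}(D_7)}\leq CM$, hence $\|\nabla G\|_{L^{2n}(D_7)}\leq CM$. By Morrey's inequality, $\|G\|_{C^{1/2}(\overline D_6)}\leq CM$. Interpolating with $|G|\leq C$, we get $\|G\|_{C^{1/4}(\overline D_6)}\leq CM^{1/2}$.

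Let $v_0$ solve the $\sigma_0$-equation in $D_6$, with $v_0=v$ on $\pr D_6$. By \cite[Theorems 8.33 and 8.34]{GiTru}, $\|v-v_0\|_{C^1(\overline D_6)}\leq CM^{1/2}$. Thus
\[
|u-v_0|+|k(x,u)\nabla u-\nabla v_0|\leq CM^{1/2}\quad\text{in }D_6.
\]
Lemma \ref{lem-core}, applied to $v_0$, now gives
\begin{equation}\label{eq-direction}
\left|r^{-1}k(x,u)\nabla u-\ell(u)e_1\right|\leq\epsilon M+CM^{1/2}\leq2\epsilon M+C\quad\text{in }B.
\end{equation}
The constant $C_0$ in \eqref{eq-M} does not depend on $\epsilon$, so we may choose $4C_0\epsilon\leq1-\kappa$. Then \eqref{eq-M}, \eqref{eq-direction} and \eqref{eq-elementary} imply \eqref{eq-cone}. In view of section \ref{reduction}, Theorem \ref{thm-main} is proved. \qed

\section{Proof of Theorem \ref{thm-stable}}\label{proof-stable}

Apply Lemma \ref{lem-linear} with $N:=\beta-1\geq1/\delta$. Again let $\sigma_0$ and $r$ come from Lemma \ref{lem-core}, with $\epsilon$ to be chosen.

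\subsubsection*{The energy}

Let $X=d^{-N}\nabla w$, so that $|\pr^\alpha X|\leq C_\alpha d^{-|\alpha|}$. Let $0\leq\phi\leq1$ be smooth, equal to $0$ on $D_6$ and to $1$ outside $D_7$. For a small $\eta>0$, the function
\begin{equation}
F_\infty(x,\xi)=\tfrac12A(x)\xi\cdot\xi+\eta\,\phi(x)(X(x)\cdot\xi)|\xi|,\qquad x\in O,
\end{equation}
has a bounded, uniformly positive Hessian in $\xi\neq0$. Let $0\leq\omega\leq1$ be smooth, with $\omega(t)=0$ for $t\leq1$ and $\omega(t)=1$ for large $t$. Define
\begin{equation}
F(x,\xi)=\tfrac12\sigma_0(x)|\xi|^2+\omega\big(d(x)^N|\xi|\big)\left(F_\infty(x,\xi)-\tfrac12|\xi|^2\right),
\end{equation}
where the second term is extended by zero for $x\notin O$.

The second term vanishes for $x\in D_6$ and for $|\xi|\leq d^{-N}$. So $F$ is smooth, and $\nabla_\xi F(x,0)=0$. Each $x$-derivative of that term costs a factor $Cd^{-1}\leq C|\xi|^{1/N}$, which gives \eqref{eq-symbol}. In $O\setminus D_6$,
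\[
\nabla_\xi^2F=(1-\omega)I+\omega\nabla_\xi^2F_\infty+O\big(\sup_t(t|\omega'|+t^2|\omega''|)\big).
\]
Taking for $\omega$ a slowly varying function of $\log t$ therefore makes $F$ uniformly convex.

We have $|\nabla_\xi F-\nabla_\xi F_\infty|\leq Cd^{-N}$ in $O\setminus D_4$, while $|\nabla w|\leq Cd^N$ and $w=0$ in $D_4$. Also $\nabla_\xi((X\cdot\xi)|\xi|)\cdot X\geq|X|^2|\xi|$. It follows that
\begin{equation}\label{eq-pointwise}
\nabla_\xi F(x,\xi)\cdot\nabla w\geq A\nabla w\cdot\xi+\eta\phi\,d^N|X|^2|\xi|-C,\quad\forall x\in O,\ \xi\in\R^n.
\end{equation}

\subsubsection*{An inequality that holds for all solutions}

Let $\epsilon_0$ be less than half of the convexity constant of $F$. In both cases of the theorem,
\begin{equation}\label{eq-structure}
|J-\nabla_\xi F|\leq\epsilon_0|\xi|+K,\qquad J\cdot\xi\geq\tfrac12\nabla_\xi F\cdot\xi.
\end{equation}
In case (i) we take $K=0$. In case (ii), $\epsilon_0$ can be arbitrarily small, with $K=K(\epsilon_0,p)$. In this section the constants $C_0$ are independent of $u$, $J$, $K$, $\epsilon_0$, $\epsilon$ and $\sigma_0$.

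Let $u\in H^1(\dom)$ be a weak solution. By \eqref{eq-structure}, it is continuous in $\dom$ and satisfies the maximum principle. Let $D$ be a ball of radius $R$ with $2D\subset\dom\setminus D_4$. Caccioppoli's inequality, De Giorgi's local bound, and Poincar\'e's inequality give
\begin{equation}\label{eq-local}
R^{-1}\osc_Du+\Big(\frac1{|D|}\int_D|\nabla u|^2\dd x\Big)^{1/2}\leq\frac{C_0}{|D|}\int_{2D}|\nabla u|\dd x+C_0K.
\end{equation}
Define
\[
S=\int_{O\setminus D_4}d^N|\nabla u|\dd x,\qquad S_1=\int_{O\setminus D_7}d^N|X|^2|\nabla u|\dd x.
\]
Testing the equation with $w$, and using \eqref{eq-w}, \eqref{eq-pointwise} and \eqref{eq-structure}, we find
\begin{equation}\label{eq-test2}
\eta S_1\leq\ell(u)+C_0\epsilon_0S+C_0(1+K).
\end{equation}

We next show that $S_1$ controls $S$. Take $\chi\in C_c^\infty(D_9)$ equal to $1$ on $D_8$, and let $\bar u$ be the mean of $u$ over $D_9\setminus D_8$. Test the equation with $\chi^2(u-\bar u)$, and discard the nonnegative contribution of $D_4$. With Poincar\'e's inequality and \eqref{eq-local}, this gives
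\[
\|\nabla u\|_{L^2(D_8\setminus D_4)}\leq C_0\big(\|\nabla u\|_{L^2(D_9\setminus D_8)}+K\big)\leq C_0\big(\|\nabla u\|_{L^1(D_{10}\setminus D_7)}+K\big).
\]
Hence $S\leq C_0\int_{O\setminus D_7}d^N|\nabla u|\dd x+C_0K$.

Cover $O\setminus D_7$ by balls with radii comparable to $d$, whose doubles lie in $O\setminus D_4$ and have bounded overlap. On each of them use the Cauchy--Schwarz inequality, Lemma \ref{lem-linear}(d), and \eqref{eq-local}. Summing,
\[
\int_{Z_\tau\setminus D_7}d^N|\nabla u|\dd x\leq o(1)(S+K)\quad\text{as }\tau\to0,
\]
with the same uniformity as the constants $C_0$. The rest of $O\setminus D_7$ contributes at most $\tau^{-2}S_1$. As $S$ is finite, fixing a small $\tau$ gives $S\leq C_0(S_1+K)$. For small $\epsilon_0$, \eqref{eq-test2} now yields $S\leq C_0\ell(u)+C_0(1+K)$.

Let $M=1+\osc_{D_8}u$. By the maximum principle, and by \eqref{eq-local} on balls covering $\pr D_8$, we have $M\leq C_0(1+S+K)$. Therefore
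\begin{equation}\label{eq-M2}
M\leq C_0\ell(u)+C_0(1+K).
\end{equation}
At this point we fix $\epsilon$ with $4C_0\epsilon\leq1-\kappa$. This fixes $\sigma_0$, $r$ and $F$.

\subsubsection*{The direction of the gradient}

Since $\ell(1)=0$, we may assume that $u(0)=0$. In $D_6$ we have $\nabla_\xi F=\sigma_0\xi$. Let $v_0$ solve the $\sigma_0$-equation in $D_6$, with $v_0=u$ on $\pr D_6$. Then $|v_0|\leq M$. By \eqref{eq-structure} and Caccioppoli's inequality,
\begin{equation}\label{eq-H1}
\|u-v_0\|_{H^1(D_6)}\leq C(\epsilon_0M+K),
\end{equation}
with $C$ independent of $J$, $\epsilon_0$ and $K$.

The function $u/M$ is bounded by $1$ in $D_1$, where $\sigma_0$ is constant, and it solves the equation with flux $M^{-1}J(x,M\xi)$. In case (i) this flux is uniformly elliptic, and its $x$-derivatives are bounded by $\epsilon_0\jb{\xi}$. In case (ii) it equals $g(|\xi|)\xi/|\xi|$, where $g(t)=\sigma_0t+M^{p-2}t^{p-1}$ satisfies $p-1\leq tg'/g\leq1$. The interior $C^{1,\alpha}$ estimates of \cite[Chapter 4]{LaUr} and \cite{Lie}, respectively, give
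\begin{equation}\label{eq-Holder}
\|\nabla(u-v_0)\|_{C^\alpha(\overline B)}\leq C_1M.
\end{equation}
Here $\alpha$ and $C_1$ are independent of $u$ and $\epsilon_0$. In case (i) they are also independent of $J$.

Interpolating between \eqref{eq-H1} and \eqref{eq-Holder}, we get for every $\epsilon'>0$
\[
r^{-1}\sup_B|\nabla(u-v_0)|+|\ell(u-v_0)|\leq\epsilon'M+C_{\epsilon'}(\epsilon_0M+K).
\]
Take $\epsilon'=\epsilon/2$, and then $\epsilon_0$ so small that $C_{\epsilon'}\epsilon_0\leq\epsilon/2$. Lemma \ref{lem-core} gives
\begin{equation}
\sup_B\left|r^{-1}\nabla u-\ell(u)e_1\right|\leq2\epsilon M+CK.
\end{equation}
Together with \eqref{eq-M2} and \eqref{eq-elementary}, this proves \eqref{eq-cone2}. The remaining assertions of Theorem \ref{thm-stable} were deduced from it in section \ref{reduction}. \qed

\end{document}
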